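# Universal t-structure quotients and polygons of recollements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Kato turn factorizations $\mathsf T=\mathsf X*\mathsf Y$ into stable t-structures by dividing out intersections. They treat one pair, two adjacent pairs, and a triangle of pairs. We remove the stability hypothesis from their criterion and construct the universal quotient for an arbitrary family of factorizations. This covers polygons of recollements with any number of sides. We then determine exactly for which finite connected configurations the construction always terminates. For $n$-gons this happens if and only if $n\le3$.

## 1. Introduction

Let $\mathsf T$ be a triangulated category. Subcategories are full and closed under isomorphisms. The subcategory $\mathsf X*\mathsf Y$ consists of the objects $t$ in triangles $x\to t\to y$ with $x\in\mathsf X$ and $y\in\mathsf Y$. We write $\langle-\rangle$ for the triangulated hull, and put $\mathsf X\vee\mathsf Y=\operatorname{thick}(\mathsf X\cup\mathsf Y)$. The letter $Q$ denotes the Verdier quotient functor under discussion. As usual, we ignore size issues for these quotients.

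### Previous results

Jørgensen and Kato [JK], building on Verdier [V, II.2.3], proved the following for triangulated subcategories.

* **Theorem A.** $\mathsf X*\mathsf Y$ is triangulated if and only if $\operatorname{Hom}_{\mathsf T/\mathsf X\cap\mathsf Y}(Q\mathsf X,Q\mathsf Y)=0$.
* **Theorem B.** Suppose the first one, two or three of $\mathsf X*\mathsf Y$, $\mathsf Y*\mathsf Z$, $\mathsf Z*\mathsf X$ equal $\mathsf T$. Then these pairs become stable t-structures modulo the subcategory generated by their intersections.

Zhou and Zimmermann [ZZ, Theorem 1.3] observed that the quotient splits when $\mathsf X*\mathsf Y=\mathsf Y*\mathsf X=\mathsf T$. Krause [K1] gave further forms of the condition in Theorem A for thick subcategories, and characterized its symmetric version by Mayer–Vietoris sequences.

An *$n$-gon of recollements* is a family $(\mathsf X_i)_{i\in\mathbb Z/n}$ in which every $(\mathsf X_i,\mathsf X_{i+1})$ is a stable t-structure. Iyama, Kato and Miyachi [IKM] construct such polygons and give a criterion for a stable t-structure to descend to a given quotient. Polygons are also known as periodic semiorthogonal decompositions, and in enhanced settings they correspond to $n$-spherical functors [DKS].

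To my knowledge, Theorem B has not been extended beyond triangles, and neither theorem has been extended to non-stable pairs.

### New results

A *pair* $(\mathsf X,\mathsf Y)$ consists of extension-closed subcategories containing $0$, with $\Sigma\mathsf X\subseteq\mathsf X$ and $\Sigma^{-1}\mathsf Y\subseteq\mathsf Y$. It is *stable* if both are triangulated, and it is a *factorization* if $\mathsf X*\mathsf Y=\mathsf T$. Thus a t-structure $(\mathsf T^{\le0},\mathsf T^{\ge1})$ is a factorization with $\operatorname{Hom}(\mathsf X,\mathsf Y)=0$.

A triangulated subcategory $\mathsf V$ *separates* a pair if $\operatorname{Hom}_{\mathsf T/\mathsf V}(Q\mathsf X,Q\mathsf Y)=0$. For a factorization, this says exactly that $(Q\mathsf X,Q\mathsf Y)$ is a t-structure in $\mathsf T/\mathsf V$.

**Theorem 1.** *Let $(\mathsf X,\mathsf Y)$ be a pair and put $\mathsf U=\langle\mathsf X\cap\mathsf Y\rangle$. The following are equivalent.*

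1. *$\mathsf Y*\Sigma\mathsf X\subseteq\mathsf X*\mathsf Y$.*
2. *$\mathsf U$ separates the pair, and both $\mathsf U*\Sigma\mathsf X$ and $\mathsf Y*\mathsf U$ lie in $\mathsf X*\mathsf Y$.*

*In particular, every factorization induces a t-structure on $\mathsf T/\langle\mathsf X\cap\mathsf Y\rangle$.*

For a stable pair, (1) says that $\mathsf X*\mathsf Y$ is triangulated, and the two inclusions in (2) are automatic. So the stable case is Theorem A.

Now let $(\mathsf X_e,\mathsf Y_e)_{e\in E}$ be any nonempty family of factorizations. For a thick subcategory $\mathsf V$, let $\mathsf X[\mathsf V]$ be the extension closure of $\mathsf X\cup\mathsf V$. Put
$$\Phi(\mathsf V)=\operatorname{thick}\Big(\bigcup_e\mathsf X_e[\mathsf V]\cap\mathsf Y_e[\mathsf V]\Big),\qquad \mathsf U_k=\Phi^k(0),\qquad \mathsf U_\infty=\bigcup_k\mathsf U_k .$$
Up to thick closure, $\mathsf U_1$ is the subcategory used in [JK].

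**Theorem 2.**

**(a)** *$\mathsf U_\infty$ is the smallest thick subcategory such that every $(Q\mathsf X_e,Q\mathsf Y_e)$ is a t-structure in the quotient. Every exact functor $F$ with $\operatorname{Hom}(F\mathsf X_e,F\mathsf Y_e)=0$ for all $e$ factors through $\mathsf T/\mathsf U_\infty$.*

**(b)** *Suppose the pairs are stable and $\mathsf V=\operatorname{thick}(\mathcal G)$. For $g\in\mathcal G$, choose triangles $x_{e,g}\to g\to y_{e,g}$ with $x_{e,g}\in\mathsf X_e$ and $y_{e,g}\in\mathsf Y_e$. Then*
$$\Phi(\mathsf V)=\bigvee_e\big((\mathsf X_e\vee\mathsf V)\cap(\mathsf Y_e\vee\mathsf V)\big)=\operatorname{thick}\big(\mathsf X_e\cap\mathsf Y_e,\ x_{e,g},\ y_{e,g}: e\in E,\ g\in\mathcal G\big).$$

**(c)** *Suppose the pairs are stable and, for all $e,f$, the category $\mathsf X_f\cap\mathsf Y_f$ lies in $\mathsf X_e$ or in $\mathsf Y_e$. Then $\mathsf U_\infty=\mathsf U_1$.*

Part (c) contains all three cases of Theorem B. Part (a) produces a universal $n$-gon from any triangulated subcategories satisfying $\mathsf X_i*\mathsf X_{i+1}=\mathsf T$ for $i\in\mathbb Z/n$. For products with several factors there is a closed formula.

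**Theorem 3.** *Let $\mathsf X_1,\dots,\mathsf X_n$ be triangulated subcategories. Put $\mathsf X_{\le k}=\langle\mathsf X_i:i\le k\rangle$, $\mathsf X_{>k}=\langle\mathsf X_i:i>k\rangle$ and $\mathsf U=\bigvee_{k=1}^{n-1}(\mathsf X_{\le k}\cap\mathsf X_{>k})$.*

**(a)** *If $\mathsf X_1*\dots*\mathsf X_n$ is triangulated, then $\mathsf U$ is the smallest thick subcategory separating all $(\mathsf X_i,\mathsf X_j)$ with $i<j$. In particular, if the product is $\mathsf T$, the $Q\mathsf X_i$ form a semiorthogonal decomposition of $\mathsf T/\mathsf U$.*

**(b)** *If $\mathsf X_i*\mathsf X_j$ is triangulated for all $i<j$, then so is the whole product, and $\mathsf U=\bigvee_{i<j}(\mathsf X_i\cap\mathsf X_j)$.*

Our main result decides when the infinite iteration in Theorem 2 is needed. Let $\Gamma$ be a finite connected quiver with at least one arrow. A *$\Gamma$-configuration* is a family of triangulated subcategories $\mathsf X_v$ of some $\mathsf T$, indexed by the vertices, with $\mathsf X_a*\mathsf X_b=\mathsf T$ for every arrow $a\to b$. The arrows index a family of stable factorizations, so the $\mathsf U_k$ are defined.

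We use Stallings' idea of folding [S]. Parallel arrows are always identified. A *fold* identifies two distinct vertices that receive arrows from a common vertex, or that send arrows to a common vertex.

Repeated folding ends in a quiver $\overline\Gamma$ whose in-degrees and out-degrees are at most one. It is therefore a directed path or a directed cycle. Any morphism from $\Gamma$ to a quiver with these degree bounds factors uniquely through each fold, so $\overline\Gamma$ does not depend on choices. Let $c(\Gamma)$ be its number of vertices.

**Theorem 4.** *Let $\Gamma$ have $m$ vertices.*

**(a)** *If $c(\Gamma)\le3$, then $\mathsf U_\infty=\mathsf U_{m-c(\Gamma)+1}$ for every $\Gamma$-configuration.*

**(b)** *If $c(\Gamma)\ge4$, then over every field there is a $\Gamma$-configuration of thick subcategories in a Hom-finite triangulated category with $\mathsf U_1\subsetneq\mathsf U_2\subsetneq\mathsf U_3\subsetneq\cdots$.*

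**(c)** *Suppose $c(\Gamma)\ge4$ and $\overline\Gamma$ is not an odd cycle. Let $\tau$ be any finite expression in the $\mathsf X_v$ built from $\cap$ and $\vee$. Assume that $\tau$ gives $0$ whenever all arrows already give stable t-structures. Then there is a $\Gamma$-configuration for which $\tau$ fails to separate some arrow.*

So for every $n\ge4$ the Jørgensen–Kato formula fails for $n$-gons, and so does each of its finite iterates. For even $n\ge4$, no lattice formula that leaves existing polygons unchanged can replace it. I do not know whether (c) also holds for odd cycles.

### Standard facts

We use the following without further comment; see [BBD, §1.3] and [V, II.2].

* The operation $*$ is associative.
* The kernel of $\mathsf T\to\mathsf T/\mathsf V$ is $\operatorname{thick}(\mathsf V)$, which gives the same quotient. A morphism vanishes in $\mathsf T/\mathsf V$ exactly when it factors through an object of $\mathsf V$. A thick subcategory containing $\mathsf V$ is closed under isomorphism in $\mathsf T/\mathsf V$.
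* The two parts of a t-structure are each other's orthogonals. In the stable case they are thick.
* Triangulated subcategories with $\operatorname{Hom}(\mathsf X,\mathsf Y)=0$ and $\langle\mathsf X,\mathsf Y\rangle=\mathsf T$ form a stable t-structure [JK, §1].

## 2. A vanishing lemma

**Lemma 5.** *Let $(\mathsf X,\mathsf Y)$ be a pair with $\mathsf Y*\Sigma\mathsf X\subseteq\mathsf X*\mathsf Y$. Let $\mathcal G$ be a class of objects all of whose shifts lie in $\mathsf X\cup\Sigma^{-1}\mathsf Y$. Then $\mathsf V=\langle\mathsf X\cap\mathsf Y,\mathcal G\rangle$ separates the pair.*

*Proof.* Nonnegative shifts of objects of $\mathsf X\cap\mathsf Y$ lie in $\mathsf X$, and negative shifts lie in $\Sigma^{-1}\mathsf Y$. We may therefore assume that $\mathcal G\supseteq\mathsf X\cap\mathsf Y$ and $\Sigma\mathcal G=\mathcal G$. Then $\mathsf V$ is the extension closure of $\mathcal G$.

Let $\mathcal K$ be the class of objects $t$ with the following property: for every $f:t\to y$ with $y\in\mathsf Y$, there is $s:y\to y'$ with
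$$y'\in\mathsf Y,\qquad \operatorname{cone}(s)\in\mathsf V,\qquad sf=0 .$$

*Step 1: $\mathsf X\subseteq\mathcal K$.* This is the octahedral argument of [JK, Lemma 1.1]. The cone $c$ of $f:x\to y$ lies in $\mathsf Y*\Sigma\mathsf X$. So there is a triangle $x'\to c\to y'$ with $x'\in\mathsf X$ and $y'\in\mathsf Y$. Let $s$ be the composite $y\to c\to y'$, and let $w$ be its fibre. Then $sf=0$. The triangle $\Sigma^{-1}y'\to w\to y$ gives $w\in\mathsf Y$. The octahedral axiom gives a triangle $x\to w\to x'$, so $w\in\mathsf X$. Hence $\operatorname{cone}(s)=\Sigma w\in\mathsf V$.

*Step 2: $\mathcal G\subseteq\mathcal K$.* By Step 1, it suffices to treat $g\in\mathcal G$ with $\Sigma g\in\mathsf Y$. Given $f:g\to y$, take $s:y\to\operatorname{cone}(f)$. Its target lies in $\mathsf Y*\mathsf Y=\mathsf Y$, and its cone is $\Sigma g\in\mathsf V$.

*Step 3: $\mathcal K$ is closed under extensions.* Let $t_1\xrightarrow{i}t\xrightarrow{p}t_2$ be a triangle with $t_1,t_2\in\mathcal K$, and let $f:t\to y$. Choose $s_1:y\to y_1$ for the morphism $fi$. Then $s_1f=f_2p$ for some $f_2:t_2\to y_1$. Choose $s_2:y_1\to y_2$ for $f_2$. Now $s_2s_1f=0$, and $\operatorname{cone}(s_2s_1)\in\mathsf V*\mathsf V=\mathsf V$.

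It follows that $\mathsf V*\mathsf X\subseteq\mathcal K$. A morphism $Qx\to Qy$ is represented by a roof $x\xleftarrow{\sigma}t\xrightarrow{f}y$ with $\operatorname{cone}(\sigma)\in\mathsf V$. Here $t\in\mathsf V*\mathsf X$, so $sf=0$ for some $s$ with $Qs$ invertible. Thus $Qf=0$. ∎

**Proof of Theorem 1.** Assume (1). Lemma 5 with $\mathcal G=\varnothing$ shows that $\mathsf U$ separates the pair.

Every shift of an object of $\mathsf X\cap\mathsf Y$ lies in $\mathsf Y$ or in $\Sigma\mathsf X$. Both $(\mathsf X*\mathsf Y)*\mathsf Y$ and $(\mathsf X*\mathsf Y)*\Sigma\mathsf X$ lie in $\mathsf X*\mathsf Y$. Since $\mathsf U$ is the extension closure of these shifts, we obtain $\mathsf X*\mathsf Y*\mathsf U\subseteq\mathsf X*\mathsf Y$. In particular $\mathsf Y*\mathsf U$ and $\mathsf U$ lie in $\mathsf X*\mathsf Y$. Hence also $\mathsf U*\Sigma\mathsf X\subseteq\mathsf X*\mathsf Y*\Sigma\mathsf X\subseteq\mathsf X*\mathsf Y$.

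Assume (2). An object $c\in\mathsf Y*\Sigma\mathsf X$ is the cone of a morphism $x\to y$, and this morphism factors through an object of $\mathsf U$. The octahedral axiom gives
$$c\in(\mathsf U*\Sigma\mathsf X)*(\mathsf Y*\mathsf U)\subseteq\mathsf X*\mathsf Y*\mathsf Y*\mathsf U=\mathsf X*(\mathsf Y*\mathsf U)\subseteq\mathsf X*\mathsf Y .\qquad∎$$

## 3. Universal quotients

**Proof of Theorem 2.** (a) Let $F$ be as in the statement, with kernel $\mathsf K$. Long exact sequences give $\operatorname{Hom}(F(\mathsf X_e[\mathsf K]),F(\mathsf Y_e[\mathsf K]))=0$. So $F$ kills $\mathsf X_e[\mathsf K]\cap\mathsf Y_e[\mathsf K]$, and $\Phi(\mathsf K)=\mathsf K$. Since $\Phi$ is monotone, $\mathsf U_\infty\subseteq\mathsf K$. This proves that $F$ factors through $\mathsf T/\mathsf U_\infty$. Applied to quotient functors, it shows that every thick subcategory separating all the pairs contains $\mathsf U_\infty$.

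It remains to show that $\mathsf U_\infty$ separates each pair. The $\mathsf U_k$ increase, and each object of an extension closure involves only finitely many generators. Hence an object of $\mathsf X_e[\mathsf U_\infty]\cap\mathsf Y_e[\mathsf U_\infty]$ lies in $\mathsf X_e[\mathsf U_k]\cap\mathsf Y_e[\mathsf U_k]\subseteq\mathsf U_{k+1}$ for some $k$. Thus $(\mathsf X_e[\mathsf U_\infty],\mathsf Y_e[\mathsf U_\infty])$ is a factorization with intersection $\mathsf U_\infty$. By Theorem 1, $\mathsf U_\infty$ separates it, and therefore separates $(\mathsf X_e,\mathsf Y_e)$.

(b) Fix $e$ and omit it from the notation. Put $\mathsf V'=\operatorname{thick}(\mathsf X\cap\mathsf Y,x_g,y_g:g\in\mathcal G)$. Rotating the chosen triangles shows that $x_g,y_g\in\mathsf X[\mathsf V]\cap\mathsf Y[\mathsf V]$. Hence
$$\mathsf V'\subseteq\operatorname{thick}(\mathsf X[\mathsf V]\cap\mathsf Y[\mathsf V])\subseteq(\mathsf X\vee\mathsf V)\cap(\mathsf Y\vee\mathsf V).$$
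The category $\mathsf V'$ contains $\mathsf V$, and it separates $(\mathsf X,\mathsf Y)$ by Lemma 5. It therefore separates $(\mathsf X\vee\mathsf V,\mathsf Y\vee\mathsf V)$ and contains their intersection. So the three displayed categories are equal. Now take the join over $e$.

(c) Apply Lemma 5 to each pair, with $\mathcal G=\bigcup_f(\mathsf X_f\cap\mathsf Y_f)$, and use (a). ∎

**Proof of Theorem 3.** (a) The category $\mathsf X_{\le k}*\mathsf X_{>k}$ equals the whole product, so it is triangulated. Each $\mathsf X_{\le l}\cap\mathsf X_{>l}$ lies in $\mathsf X_{\le k}$ if $l\le k$, and in $\mathsf X_{>k}$ if $l\ge k$. By Lemma 5, $\mathsf U$ separates $(\mathsf X_{\le k},\mathsf X_{>k})$ for every $k$.

Conversely, a thick subcategory separating all $(\mathsf X_i,\mathsf X_j)$ with $i<j$ separates every $(\mathsf X_{\le k},\mathsf X_{>k})$. It therefore contains $\mathsf U$.

(b) The inclusions $\mathsf X_j*\mathsf X_i\subseteq\mathsf X_i*\mathsf X_j$ for $i<j$ allow us to sort the factors in any iterated product. So $\mathsf X_1*\dots*\mathsf X_n$ is closed under extensions and shifts, and is triangulated.

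Fix $k$. For $i\le k$, put $\mathsf A_i=\langle\mathsf X_i\cap\mathsf X_j:j>k\rangle\subseteq\mathsf X_i$. By Lemma 5, $\mathsf A_i$ separates $(\mathsf X_i,\mathsf X_j)$ for all $j>k$. Hence it separates $(\mathsf X_i,\mathsf X_{>k})$.

Put $\mathsf A=\langle\mathsf A_1,\dots,\mathsf A_k\rangle\subseteq\mathsf X_{>k}$. A morphism in $\mathsf T/\mathsf A$ from $x\in\mathsf X_i$ to $y\in\mathsf X_{>k}$ is represented by $x\to y'\leftarrow y$ with $y'\in\mathsf X_{>k}$. The morphism $x\to y'$ already vanishes modulo $\mathsf A_i$. So $\mathsf A$ separates $(\mathsf X_{\le k},\mathsf X_{>k})$, and $\mathsf X_{\le k}\cap\mathsf X_{>k}\subseteq\operatorname{thick}(\mathsf A)$. This gives $\mathsf U\subseteq\bigvee_{i<j}(\mathsf X_i\cap\mathsf X_j)$. The reverse inclusion is clear. ∎

**Proof of Theorem 4(a).** We induct on $m-c(\Gamma)$. If this number is zero, then up to parallel arrows $\Gamma$ is a directed path or cycle with at most three vertices. Any two arrows share a vertex, so Theorem 2(c) applies.

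Otherwise there is a fold $\Gamma\to\Gamma'$. By duality we may assume that it identifies $b$ and $b'$, where $a\to b$ and $a\to b'$ are arrows. By Theorem 2(c), the category
$$\mathsf V=(\mathsf X_a\cap\mathsf X_b)\vee(\mathsf X_a\cap\mathsf X_{b'})\subseteq\mathsf U_1$$
separates both arrows. In $\mathsf T/\mathsf V$ we then have $Q\mathsf X_b=(Q\mathsf X_a)^\perp=Q\mathsf X_{b'}$. Hence $\mathsf X_b\vee\mathsf V=\mathsf X_{b'}\vee\mathsf V$.

The categories $\mathsf X_v\vee\mathsf U_1$ therefore form a $\Gamma'$-configuration. By Theorem 2(b), its operator is $\Phi'(\mathsf W)=\Phi(\mathsf W\vee\mathsf U_1)$. So its chain satisfies $\mathsf U'_k=\mathsf U_{k+1}$ for $k\ge1$. Induction gives $\mathsf U'_\infty=\mathsf U'_{m-c(\Gamma)}$, which is the claim. ∎

## 4. Non-termination

Call a thick subcategory *finitely generated* if it is the thick closure of finitely many objects. The key construction is the following.

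**Proposition 6.** *For each $n\ge4$ and each field $\Bbbk$, there are a Hom-finite $\Bbbk$-linear triangulated category $\mathsf T$, an $n$-gon $(\mathsf X_i)$ in $\mathsf T$, and an object $w$ with the following property. If a thick subcategory contains $w$ and separates $(\mathsf X_0,\mathsf X_1)$ and $(\mathsf X_2,\mathsf X_3)$, then it is not contained in any finitely generated thick subcategory.*

### 4.1. Interval objects

Let $\Bbbk\mathbb Z$ be the linearization of the poset $\mathbb Z$. Its objects are $p_a$, and $\operatorname{Hom}(p_a,p_b)$ is $\Bbbk$ for $a\le b$ and zero otherwise. In $\mathsf K^b(\operatorname{add}\Bbbk\mathbb Z)$ put
$$E_{a,b}=\operatorname{cone}(p_a\to p_b)\quad(a<b),\qquad e_a=E_{a,a+1}.$$
For $I\subseteq\mathbb Z$, let $\mathsf D_I=\langle E_{a,b}:a<b\text{ in }I\rangle$, and write $\mathsf D=\mathsf D_{\mathbb Z}$. There are triangles
$$E_{a,b}\to E_{a,c}\to E_{b,c}\qquad(a<b<c).\tag{1}$$
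In particular, $E_{a,b}$ is an iterated extension of $e_a,\dots,e_{b-1}$.

Write $\operatorname{Hom}^*(s,t)=\bigoplus_i\operatorname{Hom}(s,\Sigma^it)$. The space $\operatorname{Hom}^*(p_a,E_{c,d})$ is $\Bbbk$ for $c<a\le d$ and zero otherwise. If both $a$ and $b$ lie in $(c,d]$, then $p_a\to p_b$ induces an isomorphism between these spaces. So $\operatorname{Hom}^*(E_{a,b},E_{c,d})\neq0$ if and only if exactly one of $a,b$ lies in $(c,d]$. Equivalently,
$$\operatorname{Hom}^*(E_{a,b},E_{c,d})\ne0\iff\text{exactly one of }c,d\text{ lies in }[a,b).\tag{2}$$
Geometrically, this says that the chords $\{a-\frac12,b-\frac12\}$ and $\{c,d\}$ cross.

**Example.** The formula $\mathsf U_1$ already fails for a square in $\mathsf D_{[0,3]}\simeq\mathsf D^b(\operatorname{mod}\Bbbk A_3)$. By (1) and (2), the categories
$$\langle E_{0,2}\rangle,\quad\langle e_0,e_2\rangle,\quad\langle E_{1,3}\rangle,\quad\langle e_1,E_{0,3}\rangle$$
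form a $4$-gon. Enlarge the first to $\langle e_0,e_1\rangle$. Then $\mathsf U_1=\operatorname{thick}(e_0,e_1)$. In the quotient, $E_{1,3}\cong e_2\neq0$, so the second and third categories are not separated.

### 4.2. Proof of Proposition 6 for even $n$

Fix $r\ge2$. Put $g_a=E_{a,a+r}$ and, with congruences modulo $r$,
$$\mathsf R_l=\langle g_a:a\equiv l\rangle,\qquad\mathsf S_l=\langle e_c:c\not\equiv l-1\rangle .$$
By (2), $\operatorname{Hom}(\mathsf R_l,\mathsf S_l)=0=\operatorname{Hom}(\mathsf S_l,\mathsf R_{l-1})$.

Each $g_a$ has exactly one factor $e_c$ with $c\equiv l-1$, and all such $e_c$ occur as $a$ runs through any one residue class. Hence both pairs generate $\mathsf D$. We obtain a $2r$-gon
$$\mathsf L_{2l}=\mathsf R_{-l},\qquad\mathsf L_{2l+1}=\mathsf S_{-l}.$$

Let $a<b<a+r$. The two morphisms $g_a\to E_{a,b+r}\to g_b$ from (1) have cones $E_{a+r,b+r}$ and $\Sigma E_{a,b}$. Both cones lie in $\mathsf S_a$. So there is a triangle
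$$g_a\to g_b\to s\qquad\text{with }g_a\in\mathsf R_a,\ s\in\mathsf S_a.\tag{3}$$

If a thick subcategory $\mathsf V$ separates a stable pair $(\mathsf X,\mathsf Y)$, and $x\to v\to y$ is a triangle with $x\in\mathsf X$, $v\in\mathsf V$, $y\in\mathsf Y$, then $Qy\cong\Sigma Qx$. This forces $x\in\mathsf V$.

Now let $\mathsf V$ contain $g_0$ and separate both $(\mathsf L_0,\mathsf L_1)=(\mathsf R_0,\mathsf S_0)$ and $(\mathsf L_2,\mathsf L_3)=(\mathsf R_{-1},\mathsf S_{-1})$. Applying (3) to these two pairs alternately shows that $\mathsf V$ contains
$$g_0,\ g_{-1},\ g_{-r},\ g_{-r-1},\ g_{-2r},\ \dots\tag{4}$$

By (2), each $t\in\mathsf D$ satisfies $\operatorname{Hom}^*(g_a,t)=0$ for $a\ll0$. For a finitely generated thick subcategory $\mathsf W$, it follows that $\operatorname{Hom}^*(g_a,\mathsf W)=0$ for $a\ll0$. Since $g_a\ne0$, such a $\mathsf W$ cannot contain all the objects (4).

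This proves the proposition for $n=2r$, with $\mathsf T=\mathsf D$, $\mathsf X_i=\mathsf L_i$ and $w=g_0$.

### 4.3. Proof of Proposition 6 for odd $n$

Let $n=2s+1\ge5$. We combine the $2n$-gon above with two copies of an auxiliary $n$-gon.

*The auxiliary polygon.* Identify $J=\{0,\dots,n-1\}$ with $\mathbb Z/n$. Put
$$\mathsf B=\mathsf D_J,\qquad I_i=\{is,is+1,\dots,is+s\}\subseteq\mathbb Z/n,\qquad\mathsf Y_i=\mathsf D_{I_i}.$$
By (2), $\operatorname{Hom}(\mathsf Y_0,\mathsf Y_1)=0$. Crossing of chords is invariant under rotation of the circle $\mathbb R/n\mathbb Z$, so $\operatorname{Hom}(\mathsf Y_i,\mathsf Y_{i+1})=0$ for all $i$. The sets $I_i$ and $I_{i+1}$ cover $J$ and share a point. By (1), $\mathsf Y_i$ and $\mathsf Y_{i+1}$ therefore generate $\mathsf B$. Thus $(\mathsf Y_i)$ is an $n$-gon in $\mathsf B$.

The sets $I_i$ and $I_{i+2}=I_i-1$ share $s\ge2$ points. This is where we use $n\ne3$. We can therefore choose nonzero objects
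$$y\in\mathsf Y_0\cap\mathsf Y_2,\qquad y'\in\mathsf Y_1\cap\mathsf Y_3 .$$

*Reindexing the $2n$-gon.* Take $(\mathsf L_j)_{j\in\mathbb Z/2n}$ from §4.2, with $r=n$. Each $i\in\mathbb Z/n$ has one even lift $j$ and one odd lift $j'$ in $\mathbb Z/2n$. Put $\mathsf Z_i=\mathsf L_j$ and $\mathsf Z'_i=\mathsf L_{j'}$. Then $(\mathsf Z_i,\mathsf Z'_{i+1})$ and $(\mathsf Z'_i,\mathsf Z_{i+1})$ are stable t-structures in $\mathsf D$.

*The new polygon.* The external tensor product of three complexes lies in $\mathsf K^b(\operatorname{add}\Bbbk\mathbb Z^3)$, where $\mathbb Z^3$ has the product order. This product is exact in each variable and satisfies the Künneth formula
$$\operatorname{Hom}^*(a_1\otimes a_2\otimes a_3,\ b_1\otimes b_2\otimes b_3)\cong\bigotimes_{j=1}^3\operatorname{Hom}^*(a_j,b_j).$$
Define $\mathsf T=\langle\mathsf B\otimes\mathsf B\otimes\mathsf D\rangle$ and
$$\mathsf X_i=\big\langle\ \mathsf Y_i\otimes\mathsf Y_i\otimes\mathsf D,\quad \mathsf Y_i\otimes\mathsf B\otimes\mathsf Z_i,\quad \mathsf B\otimes\mathsf Y_i\otimes\mathsf Z'_i\ \big\rangle .$$

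To see that $\operatorname{Hom}(\mathsf X_i,\mathsf X_{i+1})=0$, compare the three types of generators. In each of the nine cases, the table gives a tensor factor in which $\operatorname{Hom}^*$ vanishes.

| source in $\mathsf X_i$ | target of type 1 | target of type 2 | target of type 3 |
|---|---|---|---|
| type 1 | first | first | second |
| type 2 | first | first | third |
| type 3 | second | third | second |

The category $\mathsf T$ is generated by the four classes $\mathsf Y_\alpha\otimes\mathsf Y_\beta\otimes\mathsf D$ with $\alpha,\beta\in\{i,i+1\}$. Those with $\alpha=\beta$ lie in $\mathsf X_\alpha$. The other two lie in $\langle\mathsf X_i,\mathsf X_{i+1}\rangle$, because
$$\mathsf Y_i\otimes\mathsf Y_{i+1}\otimes\mathsf Z_i\subseteq\mathsf X_i,\qquad\mathsf Y_i\otimes\mathsf Y_{i+1}\otimes\mathsf Z'_{i+1}\subseteq\mathsf X_{i+1},$$
$$\mathsf Y_{i+1}\otimes\mathsf Y_i\otimes\mathsf Z'_i\subseteq\mathsf X_i,\qquad\mathsf Y_{i+1}\otimes\mathsf Y_i\otimes\mathsf Z_{i+1}\subseteq\mathsf X_{i+1}.$$
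So $(\mathsf X_i)$ is an $n$-gon in $\mathsf T$.

*The object $w$.* Consider the exact functor $\iota:\mathsf D\to\mathsf T$ given by $z\mapsto y\otimes y'\otimes z$. We have
$$(\mathsf L_0,\mathsf L_1,\mathsf L_2,\mathsf L_3)=(\mathsf Z_0,\mathsf Z'_1,\mathsf Z_2,\mathsf Z'_3).$$
The choice of $y$ and $y'$ therefore gives $\iota\mathsf L_j\subseteq\mathsf X_j$ for $j=0,1,2,3$. Put $w=\iota g_0$.

Let $\mathsf V$ be a thick subcategory that contains $w$ and separates $(\mathsf X_0,\mathsf X_1)$ and $(\mathsf X_2,\mathsf X_3)$. Applying $\iota$ to the triangles (3) shows, as before, that $\mathsf V$ contains the images of all the objects (4). By the Künneth formula these images are nonzero, and each $t\in\mathsf T$ satisfies $\operatorname{Hom}^*(\iota g_a,t)=0$ for $a\ll0$. Hence no finitely generated thick subcategory contains $\mathsf V$. ∎

### 4.4. Proof of Theorem 4(b)

Put $n=c(\Gamma)$. Numbering the vertices of $\overline\Gamma$ consecutively gives a map $h$ from the vertices of $\Gamma$ to $\mathbb Z/n$, with $h(b)=h(a)+1$ for each arrow $a\to b$. Both $0\to1$ and $2\to3$ are images of arrows of $\Gamma$.

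Take $\mathsf T$, $(\mathsf X_i)$ and $w$ from Proposition 6, and consider the $\Gamma$-configuration
$$\mathsf X'_v=\mathsf X_{h(v)}\vee\operatorname{thick}(w).\tag{5}$$
Apply Theorem 2(b) to a single stable t-structure $(\mathsf X_i,\mathsf X_{i+1})$ with $\mathcal G=\{w\}$. It shows that $\mathsf X'_a\cap\mathsf X'_b$ is generated by two objects, for each arrow $a\to b$. Now apply Theorem 2(b) to the configuration (5). By induction, every $\mathsf U_k$ is finitely generated.

On the other hand, $\mathsf U_\infty$ contains $w$ and separates $(\mathsf X_0,\mathsf X_1)$ and $(\mathsf X_2,\mathsf X_3)$. By Proposition 6, $\mathsf U_\infty\neq\mathsf U_k$ for all $k$. An equality $\mathsf U_k=\mathsf U_{k+1}$ would imply $\mathsf U_k=\mathsf U_\infty$, so the chain is strictly increasing. ∎

## 5. No lattice formula: proof of Theorem 4(c)

Use the $2r$-gon $(\mathsf L_i)$ in $\mathsf D$ from §4.2. Take $2r=c(\Gamma)$ if $\overline\Gamma$ is an even cycle. If $\overline\Gamma$ is a path, take $r=2$ and read its vertex numbers modulo $4$. As in (5), put
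$$\mathsf X_v=\mathsf L_{h(v)},\qquad \mathsf X'_v=\mathsf X_v\vee\operatorname{thick}(g_0).$$

We use the classification of thick subcategories in type $A$ ([IT] together with [B]; see also [K2]). For a finite interval $J$ with $q+1$ elements, $\mathsf D_J\simeq\mathsf D^b(\operatorname{mod}\Bbbk A_q)$, and the $E_{a,b}$ correspond to the interval modules. The poset of thick subcategories of $\mathsf D_J$ is isomorphic to the poset of noncrossing partitions of $J$. Under this isomorphism, $a<b$ lie in the same block exactly when $E_{a,b}$ belongs to the subcategory.

Taking the union over $J$ identifies the thick subcategories of $\mathsf D$ with the noncrossing partitions of $\mathbb Z$. Call a thick subcategory *periodic* if its partition is invariant under translation by $r$. Periodic subcategories form a sublattice containing all the $\mathsf L_i$. Put $\mathsf W_N=\mathsf D_{[-N,N]}$, a finitely generated thick subcategory.

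**Lemma 7.** *For periodic $\mathsf A,\mathsf B$ and $N\ge r$, there is $N'\ge N$ such that*
$$(\mathsf A\vee\mathsf W_N)\cap(\mathsf B\vee\mathsf W_N)\subseteq(\mathsf A\cap\mathsf B)\vee\mathsf W_{N'}.$$

*Proof.* A periodic partition has finitely many blocks up to translation. So the finite blocks of $\mathsf A$ and $\mathsf B$ have diameter at most some $\rho$.

An infinite block contains two points congruent modulo $r$. It is therefore invariant under a nonzero translation, and so is unbounded in both directions. Two such blocks would cross. Hence each of the two partitions has at most one infinite block, and that block is invariant under translation by $r$.

The partition of $\mathsf A\vee\mathsf W_N$ is obtained by merging all blocks of $\mathsf A$ that meet $[-N,N]$. To check that the result is noncrossing, let $c<d$ lie in a block that misses $[-N,N]$. The interval $[-N,N]$ lies entirely inside or entirely outside $(c,d)$, and every block meeting it lies on the same side. The same description holds for $\mathsf B$.

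Put $N'=N+2\rho$. Let $a,b$ be related in both $\mathsf A\vee\mathsf W_N$ and $\mathsf B\vee\mathsf W_N$. We show that they are related in $(\mathsf A\cap\mathsf B)\vee\mathsf W_{N'}$. There are three cases.

* If $|a|,|b|\le N'$, they are related in $\mathsf W_{N'}$.
* Suppose $|a|,|b|>N+\rho$. Such a point lies in a merged block only if it already lies in the infinite block. So $a$ and $b$ are related in both $\mathsf A$ and $\mathsf B$.
* Otherwise we may assume $|a|>N'$ and $|b|\le N+\rho$. A finite block containing $a$ could neither meet $[-N,N]$ nor contain $b$. So $a$ lies in the infinite blocks of both $\mathsf A$ and $\mathsf B$. It is then related in $\mathsf A\cap\mathsf B$ to every point of $a+r\mathbb Z$. One of these points lies in $[-N',N']$, and is related to $b$ in $\mathsf W_{N'}$. ∎

Induction on the expression $\tau$ now gives
$$\tau(\mathsf X')\subseteq\tau(\mathsf X)\vee\mathsf W_N\qquad\text{for some }N\ge r.$$
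For a variable this holds because $g_0\in\mathsf W_r$. The step for $\vee$ is immediate, and the step for $\cap$ is Lemma 7.

Every arrow of the configuration $\mathsf X$ gives a stable t-structure, so $\tau(\mathsf X)=0$ by hypothesis. Hence $\tau(\mathsf X')\subseteq\mathsf W_N$. If $\tau(\mathsf X')$ separated every arrow of $\mathsf X'$, it would contain $g_0$ and separate $(\mathsf L_0,\mathsf L_1)$ and $(\mathsf L_2,\mathsf L_3)$. This contradicts §4.2, since $\mathsf W_N$ is finitely generated. ∎
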